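# Rational hypersurfaces of negative log Kodaira dimension are unbounded up to Cremona equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 3$ we construct explicit rational hypersurfaces in $\mathbb P^n$ of negative log Kodaira dimension that are not Cremona equivalent to a hyperplane and are not contracted by any Cremona transformation. Their Cremona classes depend on arbitrarily many moduli, and the least degree in a class is unbounded. The proof uses a version of Sarkisov's rigidity theorem for a conic bundle together with a bisection. We also show that the general rational sextic scroll in $\mathbb P^3$, proposed by Mella as the first example of this kind, is in fact Cremona equivalent to a plane.

## 1. Introduction

We work over $\mathbb C$. Two irreducible hypersurfaces in $\mathbb P^n$ are *Cremona equivalent* if a birational self-map of $\mathbb P^n$ maps the generic point of one to the generic point of the other. For an irreducible hypersurface $S$, put
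$$\overline\kappa(\mathbb P^n,S)=\kappa(Z,K_Z+S_Z),$$
where $Z\to\mathbb P^n$ is a log resolution and $S_Z$ is the strict transform of $S$. This is a Cremona invariant, and it equals $-\infty$ for a hyperplane.

### Previous results

A rational plane curve is Cremona equivalent to a line if and only if $\overline\kappa=-\infty$ [Co, KuM]. In codimension at least two, birational subvarieties of $\mathbb P^n$ are always Cremona equivalent [MP1]. Rational surfaces of degree at most four in $\mathbb P^3$ are Cremona equivalent to a plane [Me2]. Mella and Polastri [MP2, Theorem 4.15] characterized the surfaces equivalent to a plane by two conditions: $K+S$ is not pseudoeffective on a good model, and a certain "sup-threshold" is positive. Mella [Me1] asked whether the second condition is needed.

The main theorem of [Me3] asserts that a general projection to $\mathbb P^3$ of $\mathbb P^1\times\mathbb P^1$, embedded by $\mathcal O(1,3)$, has $\overline\kappa=-\infty$ and is not Cremona equivalent to a plane. This is one bounded family of surfaces. I know of no other proposed example, in any dimension.

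### New results

Fix $n\geq3$ and put $m=n-2$. Use coordinates $(v_1,\dots,v_m,x,y)$ on $\mathbb A^n$. For $u\in\mathbb C[v_1,\dots,v_m]$, let $S_u\subset\mathbb P^n$ be the closure of
$$\bigl(v_1y^2-1-u^5-10u^3x-5ux^2\bigr)^2=x\,\bigl(5u^4+10u^2x+x^2\bigr)^2. \tag{1}$$
Put
$$D(u)=1+352u^5-1024u^{10}.$$
The one-variable polynomial $D$ has ten distinct roots. Call a polynomial $u$ of degree $d$ *admissible* if:

- $d\ge 2n-2$;
- its top-degree form $u_d$ defines a smooth hypersurface in $\mathbb P^{m-1}$ (no condition if $m=1$);
- $D(u(v))$ is squarefree, $u(0)\neq0$, and $D(u(0))\ne0$.

For $d\ge 2n-2$, the admissible polynomials of degree $d$ form a Zariski open set $\mathcal U_d$ of dimension $\binom{d+n-2}{n-2}$. It contains $1+v_1^d+\dots+v_m^d$.

**Theorem A.** *Let $n\ge3$, and let $u$ be admissible of degree $d$.*

1. *$S_u$ is an irreducible rational hypersurface of degree $10d$, and $\overline\kappa(\mathbb P^n,S_u)=-\infty$.*
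2. *$S_u$ is not Cremona equivalent to a hyperplane, or to any cone. No Cremona transformation contracts it.*
3. *If $u'$ is admissible and $S_{u'}$ is Cremona equivalent to $S_u$, then the varieties $\{z^2=D(u(v))\}$ and $\{z^2=D(u'(v))\}$ are birational.*
4. *The set of $u'\in\mathcal U_d$ for which $S_{u'}$ is Cremona equivalent to $S_u$ lies in a countable union of subvarieties of dimension at most $(n-1)^2$.*

In the sense of (4), the Cremona classes of these hypersurfaces depend on at least $\binom{d+n-2}{n-2}-(n-1)^2$ moduli. For $n=3$, the invariant in (3) is a curve of genus $5d-1$. Thus the polynomials $u=1+v_1^d$, $d\ge4$, give an explicit sequence of pairwise inequivalent surfaces.

**Corollary B.** *For every $n\ge 3$ and every $N$, there is a rational hypersurface $S\subset\mathbb P^n$ with $\overline\kappa(\mathbb P^n,S)=-\infty$ that is not Cremona equivalent to any hypersurface of degree at most $N$.*

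So in no dimension $n\geq 3$ can the criterion for plane curves be rescued by allowing a bounded family of exceptions. The case $n>3$ does not follow from $n=3$ by taking cones, because a divisorial cone over a rational variety is Cremona equivalent to a hyperplane [Me1].

Our proofs use nothing from [Me3]. In fact the non-equivalence asserted there does not hold.

**Theorem C.** *A general projection to $\mathbb P^3$ of $\mathbb P^1\times\mathbb P^1$, embedded by $\mathcal O(1,3)$, is Cremona equivalent to a plane.*

The equivalence is written down in Section 6. To my knowledge, Theorem A therefore gives the first valid examples even in $\mathbb P^3$.

### Method

We realize $S_u$ as a bisection of a conic bundle, and show that the pair determines the conic bundle. Sarkisov's theorem [Sa] says that a standard conic bundle over $B$ with discriminant $\Delta$ is rigid if $4K_B+\Delta$ is effective. For a bisection with branch divisor $R$, we replace this condition by effectivity, on all models of $B$, of
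$$K_B+\tfrac c2R+\tfrac{1-c}4\Delta\qquad\text{for some }0\le c<1 .$$
This can hold even when the total space and the bisection are both rational. The use of elementary transformations over codimension-one points of the base comes from the proof of Sarkisov's theorem; see [Sa] and [Pu, §8].

## 2. Negative functions

Let $F$ be a function field over $\mathbb C$. A *divisor of $F$* is a divisorial valuation, normalized to have value group $\mathbb Z$. Let $\omega_F$ be the top exterior power of $\Omega_{F/\mathbb C}$. A nonzero $\sigma\in\omega_F^{\otimes M}$ has a well-defined order $\operatorname{ord}_E\sigma$ along each divisor $E$.

We use two standard facts, due to Zariski and Abhyankar (see [KoM, Lemma 2.45]).

- Starting from a smooth projective model, every divisor is reached by blowing up its successive centres finitely many times. In particular, exceptional divisors over a smooth variety are ruled.
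- The restriction of a divisor to a subfield containing $\mathbb C$ is trivial or a positive multiple of a divisor.

If $E$ has a centre on a smooth model $X$, write $a_X(E)$ for its discrepancy. This is the order along $E$ of a local generator of $\omega_X$. The following lemma is well known.

**Lemma 2.1.** *Let $\Theta$ be an effective $\mathbb Q$-divisor on a smooth variety $X$. Let $E$ be a divisor whose centre has generic point $p$ of codimension at least two. If $\operatorname{mult}_p\Theta\le1$, then $E(\Theta)\le a_X(E)$.*

*Proof.* Shrink $X$ so that $\overline{\{p\}}$ is smooth, and let $f:X'\to X$ be its blow-up. With $G$ the exceptional divisor and $\Theta'$ the strict transform,
$$K_{X'}+\Theta'=f^*(K_X+\Theta)+(\operatorname{codim}p-1-\operatorname{mult}_p\Theta)\,G .$$
The coefficient of $G$ is nonnegative, and $\Theta'$ has multiplicity at most $1$ at every point over $p$. Induct on the number of blow-ups needed to reach $E$. ∎

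For $\varphi\in F^*$, put $E^-(\varphi)=\max\{0,-E(\varphi)\}$. Fix a divisor $S$ of $F$. Write $[E=S]$ for $1$ if $E=S$ and $0$ otherwise.

**Definition 2.2.** A nonconstant $\varphi\in F$ is *$S$-negative* if there do not exist integers $M\ge1$, $l\ge0$ and a nonzero $\sigma\in\omega_F^{\otimes M}$ such that
$$\operatorname{ord}_E\sigma+M[E=S]+l\,E^-(\varphi)\ge0\quad\text{for every divisor $E$ of $F$.}\tag{2}$$

This notion depends only on $(F,S)$, so Cremona equivalences preserve it.

**Lemma 2.3.** *Let $Z$ be a smooth projective model of $F$. Put $S_Z=S$ if $S$ is a divisor on $Z$, and $S_Z=0$ otherwise. Let $Z\to T$ be a surjective morphism with irreducible general fibre $Y$. If $K_Y+S_Z|_Y$ is not pseudoeffective, then every nonconstant $\varphi\in\mathbb C(T)$ is $S$-negative.*

*Proof.* A form satisfying (2) gives an effective divisor linearly equivalent to $M(K_Z+S_Z)+l(\varphi)_\infty$. A general fibre is not contained in this divisor and is disjoint from $(\varphi)_\infty$. So $M(K_Y+S_Z|_Y)$ would be effective. ∎

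## 3. Rigidity of a conic with a point of degree two

Let $k$ be a function field over $\mathbb C$, let $Q\subset\mathbb P^2_k$ be a smooth conic, and put $F=k(Q)$. Let $S\in Q$ be a closed point whose residue field $L$ has degree two over $k$. We regard $S$ as a divisor of $F$. It is trivial on $k$.

For a divisor $w$ of $k$, define:

- $r_w=1$ if $w$ ramifies in $L$, and $r_w=0$ otherwise;
- $\delta_w=1$ if the Brauer class of $Q$ is ramified at $w$, and $\delta_w=0$ otherwise.

We recall the local models of $Q$. Let $\mathcal O_w$ be the valuation ring and $\kappa(w)$ its residue field. A *standard model* of $Q$ at $w$ is a conic $\mathcal Q=\{q=0\}\subset\mathbb P^2_{\mathcal O_w}$, obtained from $Q$ by a linear change of coordinates over $k$ and a scaling of the equation, of one of two types:

- **(I)** $\det q$ is a unit;
- **(II)** $q=aX_0^2+bX_1^2+\pi X_2^2$, where $a,b$ are units, $\pi$ is a uniformizer, and $-ab$ is not a square in $\kappa(w)$.

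Standard models exist. Diagonalizing and scaling gives either type (I) or a form $aX_0^2+bX_1^2+\pi X_2^2$ with $a,b$ units. If $-ab$ is a square in $\kappa(w)$, change $X_0,X_1$ so that $q\equiv X_0X_1\pmod\pi$. Then $\pi^{-1}q(\pi X_0,X_1,X_2)$ has type (I).

The residue of the Brauer class is trivial in type (I) and is the class of $-ab$ in type (II). Hence every standard model satisfies
$$w(\det q)=\delta_w.$$
In both types, $\mathcal Q$ is regular and its special fibre $\mathcal Q_0$ is integral.

**Theorem 3.1.** *Suppose there are a rational number $0\le c<1$, an integer $M\ge1$, and a nonzero $\eta\in\omega_k^{\otimes M}$ such that*
$$\frac{\operatorname{ord}_w\eta}{M}+\frac c2\,r_w+\frac{1-c}4\,\delta_w\ge0\quad\text{for every divisor $w$ of $k$.}\tag{3}$$
*Then every $S$-negative function in $F$ belongs to $k$.*

*Proof.* Let $\varphi\in F\setminus k$. We construct a form satisfying (2).

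Replacing $\varphi$ by $\varphi^2$ does not affect negativity. So we may assume that its polar divisor on $Q$ has even degree $2e>0$. Then $\varphi=f_0/f_1$, where $f_0,f_1$ are ternary forms of degree $e$ over $k$ with no common zero on $Q$. Let $q$ be an equation of $Q$, and let $\ell$ be a linear form cutting out $S$.

**Step 1: two intrinsic differentials.** Let
$$\omega=\frac{X_1\,dX_2-X_2\,dX_1}{\partial q/\partial X_0}$$
be the Poincaré residue, a nowhere vanishing section of $\omega_{Q/k}(1)$. Identify $q$ with its symmetric matrix and $\ell$ with a row vector. Put
$$r=\ell\,\operatorname{adj}(q)\,\ell^{\mathsf T},\qquad \mathrm{Res}=\operatorname{Res}(q,f_0,f_1).$$
Both are nonzero. Taking coordinates with $\ell=X_0$ shows that $L=k(\sqrt{-r})$.

When the choices are changed, these quantities are multiplied by the following factors (for the resultant, see [GKZ, Chapter 13]).

| change | $\omega$ | $\det q$ | $r$ | $\mathrm{Res}$ |
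|---|---|---|---|---|
| new coordinates $X'=gX$, $\det g=a$ | $a$ | $a^{-2}$ | $a^{-2}$ | $a^{-2e^2}$ |
| $q\mapsto aq$ | $a^{-1}$ | $a^3$ | $a^2$ | $a^{e^2}$ |
| $\ell\mapsto a\ell$ | $1$ | $1$ | $a^2$ | $1$ |
| $(f_0,f_1)\mapsto(af_0,af_1)$ | $1$ | $1$ | $1$ | $a^{4e}$ |

Adding multiples of $q$ to the $f_i$ does not change $\mathrm{Res}$. Therefore
$$\theta_S=\frac{r\,\omega^2}{\ell^2}\in\Omega_{F/k}^{\otimes2},\qquad 
\theta_\varphi=\frac{\mathrm{Res}\cdot(\det q)^{e^2}\,\omega^{4e^2}}{f_1^{4e}}\in\Omega_{F/k}^{\otimes4e^2}$$
are independent of all choices.

Replace $\eta$ by a power, so that $cM/2$ and $(1-c)M/(4e^2)$ are integers. Using $\omega_F=\omega_k\otimes_k\Omega_{F/k}$, define
$$\sigma=\eta\cdot\theta_S^{\,cM/2}\cdot\theta_\varphi^{\,(1-c)M/(4e^2)}\in\omega_F^{\otimes M}.$$
Put $\lambda=(1-c)/e$ and
$$\mu(E)=\frac{\operatorname{ord}_E\sigma}{M}+c\,[E=S]+\lambda E^-(\varphi)\ \in\ \tfrac1M\mathbb Z .$$
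It suffices to prove $\mu(E)\ge0$ for every $E$, since this gives (2) with $l=\lambda M$.

If $E$ is trivial on $k$, it is a closed point of $Q$. On $Q$ we have $\operatorname{div}\theta_S=-2S$ and $\operatorname{div}\theta_\varphi=-4e(\varphi)_\infty$, so $\mu(E)=0$. From now on, fix a divisor $w$ of $k$ and consider the divisors $E$ lying over it.

**Step 2: special fibres.** Let $\mathcal Q$ be any standard model at $w$. Scale $\ell$ so that it has coefficients in $\mathcal O_w$ and does not vanish identically on $\mathcal Q_0$. Scale $f_0,f_1$ by a common factor, and alter them by multiples of $q$, so that they have coefficients in $\mathcal O_w$ and do not both vanish identically on $\mathcal Q_0$.

By adjunction, $\omega$ generates $\omega_{\mathcal Q/\mathcal O_w}(1)$. So on $\mathcal Q$ we have
$$\tfrac1M\operatorname{div}\sigma=\mu_0\,\mathcal Q_0-c\operatorname{div}\ell-\lambda\operatorname{div}f_1,\tag{4}$$
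where
$$\mu_0=\frac{\operatorname{ord}_w\eta}{M}+\frac c2\,w(r)+\frac{1-c}{4}\,w(\det q)+\frac{1-c}{4e^2}\,w(\mathrm{Res}).$$
Using local trivializations of $\mathcal O(1)$, we can write $E^-(\varphi)=E(f_1)-\min_iE(f_i)$. Hence $\mu(\mathcal Q_0)=\mu_0$.

Both $r$ and $\mathrm{Res}$ lie in $\mathcal O_w$. If $w$ ramifies in $L$, then $w(r)$ is odd, so in all cases $w(r)\ge r_w$. Also $w(\det q)=\delta_w$. Thus (3) gives
$$\mu(\mathcal Q_0)\ge0\quad\text{for every standard model }\mathcal Q.\tag{5}$$

**Step 3: the other divisors over $w$.** For a closed point $p\in\mathcal Q_0$, put
$$\nu_p=c\operatorname{mult}_p\ell+\lambda\min_i\operatorname{mult}_pf_i ,$$
with multiplicities taken on the regular surface $\mathcal Q$. Every $E\neq\mathcal Q_0$ over $w$ is centred at such a point $p$. By (4),
$$\mu(E)=\mu_0E(\pi)+a_{\mathcal Q}(E)-cE(\ell)-\lambda\min_iE(f_i).\tag{6}$$
The scheme $\mathcal Q$ is a localization of a smooth complex variety. If $\nu_p\le1$, apply Lemma 2.1 to $c\operatorname{div}\ell+\lambda\operatorname{div}f_i$, with $f_i$ of least multiplicity at $p$. Together with (5) and (6), this gives $\mu(E)\ge0$. So it remains to find one standard model on which all $\nu_p\le1$.

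By (5) and discreteness, we can choose a standard model for which $\mu(\mathcal Q_0)$ is least. Suppose that $\nu_p>1$ for some $p$. Choose $f_j$ not vanishing identically on $\mathcal Q_0$. Then
$$\nu_p\cdot\operatorname{mult}_p\mathcal Q_0\cdot[\kappa(p):\kappa(w)]\le(c\operatorname{div}\ell+\lambda\operatorname{div}f_j)\cdot\mathcal Q_0=2c+2e\lambda=2 .$$
So $p$ is a rational point of $\mathcal Q_0$ of multiplicity one. In type (II), the only rational point is the vertex, which has multiplicity two. Hence $\mathcal Q$ has type (I).

Perform the elementary transformation at $p$: blow up $p$ and contract the strict transform of $\mathcal Q_0$. The result, embedded by its relative anticanonical bundle, is another standard model $\mathcal Q'$ of type (I). Its special fibre is the exceptional divisor of the blow-up. By (6),
$$\mu(\mathcal Q'_0)=\mu_0+1-\nu_p<\mu_0 .$$
This contradicts the choice of $\mathcal Q$. ∎

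## 4. The conic bundle attached to $S_u$

Fix an admissible $u$ of degree $d$. Write $S=S_u$ and $F=\mathbb C(v,x,y)$, where $v=(v_1,\dots,v_m)$.

### 4.1. The hypersurface is a rational bisection

Put
$$P_0=1+u^5+10u^3x+5ux^2,\qquad P_1=5u^4+10u^2x+x^2 .$$
These are chosen so that
$$P_0+sP_1=(u+s)^5+1\quad\text{when }x=s^2.\tag{7}$$
Define elements of $F$ by
$$s=\frac{v_1y^2-P_0}{P_1},\qquad t=u+s .$$
The open set $\{P_1\ne0\}\subset\mathbb A^n$ is then identified with the open set $\{P_1\neq0\}$ of the hypersurface $P_0+sP_1=v_1y^2$ in $\mathbb A^{n+1}$. In terms of $t$, this hypersurface is
$$a_2x^2+2a_1x+a_0=v_1y^2,\tag{8}$$
where
$$a_2=t+4u,\qquad a_1=5u^2t,\qquad a_0=1+5u^4t-4u^5 .$$
Direct computation gives
$$g:=a_1^2-a_0a_2=20u^4t^2-(16u^5+1)\,t+16u^6-4u,\qquad \operatorname{disc}_t g=D(u).\tag{9}$$
Since $g\neq 0$, equation (8) defines a smooth conic $Q$ over $k=\mathbb C(v,t)$, and $F=k(Q)$.

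Equation (1) reads $(v_1y^2-P_0)^2=xP_1^2$. The polynomials $P_1$ and $v_1y^2-P_0$ are coprime, so no component of (1) lies in $\{P_1=0\}$. On $\{P_1\ne0\}$, equation (1) says $x=s^2$. By (7), it defines there a scheme isomorphic to a dense open subset of
$$\{v_1y^2=t^5+1\}\subset\mathbb A^n_{v,t,y}.$$
Solving for $v_1$ shows that $S$ is reduced, irreducible and rational. Its degree is $10d$, the degree of the term $u^{10}$ in (1).

As a divisor of $F$, the hypersurface $S$ is the degree-two point of $Q$ cut out by the line $x=(t-u)^2$. Its residue field is
$$L=k(\sqrt\rho),\qquad \rho=\frac{t^5+1}{v_1}.\tag{10}$$

### 4.2. The log Kodaira dimension

**Lemma 4.1.** *Let $Y$ be a smooth projective surface with a morphism to $\mathbb P^1$ whose general fibre $f$ is $\mathbb P^1$. If $C\subset Y$ is a smooth rational curve with $C\cdot f=2$, then $K_Y+C$ is not pseudoeffective.*

*Proof.* Since $-K_Y\cdot f=2$, the $(-1)$-curves in a singular fibre have total multiplicity at least two. So one of them has intersection number at most one with $C$. Contracting it keeps $C$ smooth. Pushforward preserves pseudoeffectivity, so we may assume that $Y$ is a Hirzebruch surface. Then $K_Y+C\equiv af$ for some $a$, and adjunction gives $2a=(K_Y+C)\cdot C=-2$. ∎

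**Proposition 4.2.** *On a suitable log resolution, $K_Z+S_Z$ is not pseudoeffective. In particular $\overline\kappa(\mathbb P^n,S)=-\infty$. Moreover, the functions $t,\ t+\rho,\ v_2,\dots,v_m$ are $S$-negative, and they generate $k$.*

*Proof.* These functions generate $k$ because $v_1=(t^5+1)/\rho$. For $j=0,1$, put $k_j=\mathbb C(t+j\rho,v_2,\dots,v_m)$. Then
$$k=k_j(\rho),\qquad L=k_j(\sqrt\rho).$$
Take a log resolution $Z$ on which $\rho$ and the given generators of $k_j$ define a morphism $Z\to\mathbb P^1\times\mathbb P^m$. The generic fibre of this morphism is $Q$.

A general fibre $Y$ of $Z\to\mathbb P^m$ is a smooth irreducible surface, and $\rho:Y\to\mathbb P^1$ has general fibre $\mathbb P^1$. Since $S_Z$ is smooth with function field $k_j(\sqrt\rho)$, the curve $S_Z|_Y$ is a smooth rational bisection. By Lemma 4.1, $K_Y+S_Z|_Y$ is not pseudoeffective.

A pseudoeffective divisor restricts to a pseudoeffective divisor on a very general fibre, so $K_Z+S_Z$ is not pseudoeffective. By Lemma 2.3, the nonconstant elements of $k_j$ are $S$-negative. ∎

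This completes the proof of Theorem A(1).

### 4.3. The discriminant

Let $B=\mathbb P^m\times\mathbb P^1$, a model of $k$, with coordinates $(v_0:\dots:v_m)$ and $t=t_1/t_0$. Let $\Gamma=\Gamma_u\subset B$ be the closure of $\{g=0\}$.

**Lemma 4.3.** *The divisor $\Gamma$ is reduced and irreducible, has bidegree $(6d,2)$, and is birational to $\{z^2=D(u(v))\}$. It has multiplicity at most $8$ at every point, and $\delta_\Gamma=1$.*

*Proof.* The coefficients $20u^4$ and $16u^5+1$ of $g$ are coprime, and $D(u(v))$ is not a square. So $g$ is irreducible, and (9) gives the birational description.

Let $U$ be the homogenization of $u$, and put $W=v_0^d$. The equation of $\Gamma$ is
$$20U^4W^2\,t_1^2-(16U^5W+W^6)\,t_0t_1+(16U^6-4UW^5)\,t_0^2=0 .$$
Over a point with $(U,W)\ne(0,0)$, this is a nonzero quadratic form in $t_0,t_1$, so the multiplicity is at most $2$. All other points lie on $\{v_0=0\}$, where the equation restricts to $16u_d^6t_0^2$. Since $\{u_d=0\}$ is smooth, the multiplicity there is at most $8$.

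The quadratic form of (8) is equivalent over $k$ to
$$a_2X_0^2-v_1X_1^2-(g/a_2)X_2^2 .$$
So $\delta_\Gamma=1$ provided $v_1a_2$ is not a square in $\mathbb C(\Gamma)$.

Take a point of $\Gamma$ over the origin $v=0$. Since $u(0)\ne0$ and $D(u(0))\ne0$, its $t$-coordinate is a finite simple root of $g$. So $\Gamma$ is smooth there, with local coordinates $v_1,\dots,v_m$. Also $a_2\neq0$ there, because $g|_{t=-4u}=400u^6$. Hence $v_1a_2$ vanishes to order one along a divisor of $\Gamma$, and is not a square. ∎

**Proposition 4.4.** *The subfield of $F$ generated by the $S$-negative functions is exactly $k$.*

*Proof.* By Proposition 4.2, this subfield contains $k$. For the reverse inclusion, we verify (3) with $c=2/3$ and $M=12$.

Let $R\subset B$ be the sum of the six disjoint smooth divisors given by $t^5=-1$ and $t=\infty$. By (10), each has $r_w=1$. Put
$$\Theta=\tfrac13R+\tfrac1{12}\Gamma .$$
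The divisor $12(K_B+\Theta)$ has bidegree $(6d-12(n-1),\,2)$. Since $d\ge2n-2$, it has a nonzero section. So there is a nonzero $\eta\in\omega_k^{\otimes12}$ with
$$\tfrac1{12}\operatorname{div}\eta+\Theta\ge0\quad\text{on }B.$$
As $c/2=1/3$, $(1-c)/4=1/12$ and $\delta_\Gamma=1$, this proves (3) for the prime divisors on $B$.

By Lemma 4.3, $\Theta$ has multiplicity at most $\frac13+\frac8{12}=1$ everywhere. If $w$ is exceptional over $B$, Lemma 2.1 therefore gives
$$\tfrac1{12}\operatorname{ord}_w\eta\ge a_B(w)-w(\Theta)\ge0 .$$
So (3) holds for every $w$, and Theorem 3.1 applies. ∎

## 5. Proofs of Theorem A and Corollary B

**Proof of Theorem A(2).** Let $\chi:\mathbb P^n\dashrightarrow\mathbb P^n$ be birational, and regard the target as a model of $F$. Suppose that the centre of $S$ on the target is either a cone of codimension one or has codimension at least two. In the first case, let $o$ be a vertex of the cone. In the second, let $o$ be a point outside the centre.

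Let $Z$ be the blow-up of $o$, with its $\mathbb P^1$-bundle structure $Z\to\mathbb P^{n-1}$. The centre of $S$ on $Z$ does not dominate $\mathbb P^{n-1}$. So there is a nonzero $\varphi\in\mathbb C(\mathbb P^{n-1})$ with $S(\varphi)>0$.

A general fibre is a $\mathbb P^1$ disjoint from the centre of $S$. By Lemma 2.3, $\varphi$ is $S$-negative. By Proposition 4.4, $\varphi\in k$. But $S$ is trivial on $k$, a contradiction. A hyperplane is a cone, so this proves (2). ∎

For the remaining parts, we first note that $\Gamma_u$ is not uniruled.

If $m=1$, it is birational to a hyperelliptic curve of genus $5d-1$.

If $m\ge2$, let $C_0$ be the smooth projective curve of genus $4$ with affine equation $z^2=D(b)$. There is a dominant map
$$\psi_u:\Gamma_u\dashrightarrow C_0,\qquad (v,z)\mapsto(u(v),z).$$
Its general fibre is birational to
$$V_{u,b}=\{U-bv_0^d=0\}\subset\mathbb P^m .$$
For general $b$ this hypersurface is smooth: in the affine part by generic smoothness, and at infinity by admissibility. Its canonical bundle is ample, since $d\ge2m+2$. Rational curves cannot dominate $C_0$ and cannot cover the general fibre, so $\Gamma_u$ is not uniruled.

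**Proof of Theorem A(3).** The quadratic form of (8) is nondegenerate outside
$$\Gamma_u\cup\{v_1=0\}\cup\{v_0=0\}\cup\{t=\infty\}.$$
The last three divisors are rational, and divisors exceptional over $B$ are ruled. Hence $\Gamma_u$ is the only non-uniruled divisor $w$ of $k$ with $\delta_w=1$.

A Cremona equivalence between $S_u$ and $S_{u'}$ gives an isomorphism of function fields that identifies the two valuations. By Proposition 4.4, it identifies the corresponding subfields $k$ and $k'$. It therefore identifies the two conics and their Brauer classes. So it carries the valuation $\Gamma_u$ to $\Gamma_{u'}$, and their residue fields are isomorphic over $\mathbb C$. Lemma 4.3 now gives (3). ∎

**Proof of Theorem A(4).** Let $\mathcal C\subset\mathcal U_d$ be the set in question.

Suppose $m=1$. Isomorphic hyperelliptic curves have projectively equivalent branch sets. So the binary forms of degree $10d$ obtained by homogenizing $D(u')$, for $u'\in\mathcal C$, lie in one $\mathrm{GL}_2$-orbit. The map $u'\mapsto D(u')$ has finite fibres. Hence $\mathcal C$ lies in a constructible set of dimension at most $4$.

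Suppose $m\ge2$. For each $u'\in\mathcal C$, choose a birational map $\beta_{u'}:\Gamma_u\dashrightarrow\Gamma_{u'}$. There are only finitely many dominant rational maps from a fixed projective variety to a fixed variety of general type [KO]. So the maps $\psi_{u'}\circ\beta_{u'}:\Gamma_u\dashrightarrow C_0$ partition $\mathcal C$ into finitely many subsets.

Fix $u'$ in one subset, and let $u''$ be any other member of it. Then $\Gamma_{u'}$ and $\Gamma_{u''}$ are birational over $C_0$. So $V_{u',b}$ and $V_{u'',b}$ are smooth and birational for all but finitely many $b$, and in particular for some $b\in\mathbb Z$. Their canonical bundles are ample, so they are isomorphic.

This isomorphism preserves the hyperplane class. For $m=2$, this is the uniqueness of the $g^2_d$ on a smooth plane curve of degree $d\geq4$. For $m\ge3$, it holds because the Picard group is torsion-free and the canonical bundle is $\mathcal O(d-m-1)$. Thus
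$$U''\in bv_0^d+\mathrm{GL}_{m+1}\cdot(U'-bv_0^d)\quad\text{for some }b\in\mathbb Z .$$
These are countably many varieties of dimension at most $(m+1)^2=(n-1)^2$. ∎

**Proof of Corollary B.** Let $\mathcal H$ be the finite-type parameter space of irreducible hypersurfaces of degree at most $N$. Let $I\subset\mathcal U_d\times\mathcal H$ be the set of pairs $(u,S')$ with $S_u$ Cremona equivalent to $S'$. Bounding the degrees of a Cremona transformation and its inverse, and applying Chevalley's theorem, shows that $I$ is a countable union of irreducible locally closed sets.

Suppose that $I\to\mathcal U_d$ is surjective. Since $\mathbb C$ is uncountable, one of these sets dominates $\mathcal U_d$. By Theorem A(4), its fibres over $\mathcal H$ have dimension at most $(n-1)^2$. Therefore
$$\binom{d+n-2}{n-2}\le(n-1)^2+\dim\mathcal H ,$$
which fails for large $d$. ∎

**Remark 5.1.** For $n=3$, Proposition 4.2 and Theorem A(2) show that the sup-threshold condition cannot be dropped from [MP2, Theorem 4.15], even for rational surfaces. This answers the question from [Me1] recalled in the introduction.

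## 6. The general sextic scroll

We prove Theorem C. Let $\Sigma\subset\mathbb P^3$ be a general projection of $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,3))$. We map it to a quadric by two Cremona transformations. The notation here is independent of the previous sections.

**Step 1: equations of the rulings.** The rulings give a morphism $\mathbb P^1\to\mathrm{Gr}(2,4)$ of degree six, that is, an exact sequence
$$0\to\mathcal K\to\mathcal O^{4}\to\mathcal E\to0$$
with $\mathcal E$ of rank two and degree six. The fibre $\mathcal K_t$ consists of the linear forms vanishing on the ruling with parameter $t$. Projections of our surface from centres disjoint from it correspond to the case $\mathcal E\cong\mathcal O(3)^2$.

In the space of such morphisms, each of the conditions $\mathcal E\cong\mathcal O(3)^2$ and $\mathcal K\cong\mathcal O(-3)^2$ defines an open set. Each set is irreducible, being parametrized by an open set of $2\times4$ matrices of cubics. The two sets meet, as one sees from the direct sum of two copies of
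$$0\to\mathcal O(-3)\to\mathcal O^2\to\mathcal O(3)\to0.$$
So a general point of the first set is a general point of the second. The rulings of $\Sigma$ are thus cut out by two linear forms whose coefficients are general cubics in $t$.

After a linear change of coordinates, the rulings are
$$x\cdot\nu(t)=x\cdot T\nu(t)=0,\qquad \nu(t)=(1,t,t^2,t^3)^{\mathsf T},$$
where $x$ is a row vector and $T$ is a general $4\times4$ matrix.

**Step 2: a standard Cremona transformation.** Write $GTG^{-1}=\operatorname{diag}(\lambda_0,\dots,\lambda_3)$ with distinct $\lambda_i$. Put $h(t)=G\nu(t)$ and $\xi=xG^{-1}$. The rulings become
$$\sum_i\xi_ih_i(t)=\sum_i\lambda_i\xi_ih_i(t)=0 .$$
Let $c_i=\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}$. Then $\sum c_i=\sum c_i\lambda_i=\sum c_i\lambda_i^2=0$. Hence $\Sigma$ is parametrized by
$$\xi_i=\frac{c_i(s-\lambda_i)}{h_i(t)} .$$
Apply the Cremona transformation $(\xi_i)\mapsto(c_i/\xi_i)$, regard the result as a column vector, and multiply it by $G^{-1}$. This map is an isomorphism at the generic point of $\Sigma$. The image $\Sigma'$ is parametrized by
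$$y(s,t)=(s-T)^{-1}\nu(t).$$

**Step 3: a determinantal transformation.** Let $\Pi_+,\Pi_-:\mathbb C^4\to\mathbb C^3$ delete the first and the last coordinate, respectively. The matrix $\Pi_+-t\Pi_-$ has rank three, and its kernel is spanned by $\nu(t)$.

Define $J\subset\mathbb P^3_y\times\mathbb P^3_z$ by the three bilinear equations
$$(z_0\Pi_++z_1\Pi_-+z_2\Pi_+T+z_3\Pi_-T)\,y=0 .$$
Write the left side as $A(z)y=A'(y)z$, with $3\times4$ matrices $A(z)$ and $A'(y)$. Let $J^\circ\subset J$ be the open set where both matrices have rank three. Each projection maps $J^\circ$ isomorphically onto an open subset of $\mathbb P^3$. So if $J^\circ$ is nonempty, it is the graph of a Cremona transformation.

Put $z(s,t)=(s,-st,-1,t)$. Then
$$A(z(s,t))=(\Pi_+-t\Pi_-)(s-T).$$
If $s$ is not an eigenvalue of $T$, this matrix has rank three and its kernel is spanned by $y(s,t)$.

The matrix $A'(y(s,t))$ also has rank three for general $(T,s,t)$. The condition is open, so one example suffices. Take $s=t=0$ and an invertible $T$ sending $(0,0,1,0)^{\mathsf T}$ to $(-1,0,0,0)^{\mathsf T}$. Then $y=(0,0,1,0)^{\mathsf T}$, and three of the columns of $A'(y)$ are
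$$\Pi_+y=(0,1,0)^{\mathsf T},\qquad \Pi_-y=(0,0,1)^{\mathsf T},\qquad \Pi_-Ty=(-1,0,0)^{\mathsf T}.$$

Hence $(y(s,t),z(s,t))\in J^\circ$ for general $(T,s,t)$. The resulting Cremona transformation is an isomorphism at the generic point of $\Sigma'$. It maps $\Sigma'$ onto the surface parametrized by $z(s,t)$, which is the quadric $z_0z_3=z_1z_2$.

Finally, in the chart $z_0=1$, the automorphism $(z_1,z_2,z_3)\mapsto(z_1,z_2,z_3-z_1z_2)$ maps this quadric to a plane. ∎

**Remark 6.1.** The argument in [Me3, §3] normalizes the restriction of a hypothetical Cremona equivalence to the surface. It then computes normal bundles on a resolution of the threefold map, assuming that the strict transform of the surface is the blow-up of $\mathbb P^2$ in just two points. Two points suffice to resolve the restricted map. Resolving the threefold map may modify the surface further, for example where base curves cross it, and the computation does not cover such resolutions.
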